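# ON THE NON-EXTENDABILITY OF VARIETIES EMBEDDED BY DOUBLE ADJOINT SYSTEMS

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Let $X$ be a smooth complex projective variety of dimension $n\ge 2$ and $A$ any ample line bundle on $X$. We prove that if $H-2K_X-(2n+5)A$ is nef, then the cone is the only normal projective variety containing $X$ as an ample divisor with normal bundle $H$. In particular no embedding of $X$ by $H$ is extendable. Both constants, $2$ and $2n+5$, are optimal in every dimension. This is the higher dimensional form of Hartshorne's theorem on curves with high self-intersection. The proof bounds the Harder–Narasimhan slopes of the tangent sheaf of an extension by the degrees of the leaves of its positive foliations. The bounds become contradictory on a suitable movable class, which is constructed by solving an extremal problem.

*Mathematics Subject Classification:* Primary 14C20. Secondary 14N05, 14J40.

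## 1. INTRODUCTION

Let $X$ be a smooth irreducible complex projective variety of dimension $n$ and $H$ an ample line bundle on $X$. An *extension* of $(X,H)$ is a normal projective variety $W$ containing $X$ as an ample Cartier divisor with normal bundle $H$. One extension always exists, the *cone*
$$\operatorname{Proj}\Big(\bigoplus_{j\ge0}H^0(X,jH)\Big)[t],\qquad \deg t=1,$$
in which $X$ is given by $t=0$. A variety $X\subset\mathbb P^N$ is called *extendable* if it is a hyperplane section of a variety in $\mathbb P^{N+1}$ which is not a cone. By normalizing, one sees that this cannot happen if the cone is the only extension of $(X,\mathcal O_X(1))$.

For $n\ge2$ and $H$ sufficiently positive the cone is the only extension (see [F1], [Lo]). In this paper we determine what "sufficiently positive" means, uniformly in $X$ and in terms of an arbitrary ample line bundle, as in Fujita's conjectures.

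The technique goes back to the work of Ran and Clemens [RC] on Fano varieties. Taking jets of sections, we bound in section 2 the degree of the leaves of a foliation in terms of its slopes (Proposition (2.3) and Lemma (2.5)). When $H-2K_X$ is very positive and $W$ is not a cone, there is a movable class on which these bounds cannot all hold. This class is constructed in section 3, and the examples showing optimality in section 4.

We prove the following.

**Theorem (1.1).** *Let $n\ge2$ and suppose that there is an ample line bundle $A$ on $X$ such that*
$$H-2K_X-(2n+5)A\quad\text{is nef.}$$
*Then the cone is the only extension of $(X,H)$. In particular an embedding of $X$ with hyperplane bundle $H$ is not extendable.*

*Moreover, for every $n\ge2$, both assertions become false if $2n+5$ is replaced by $2n+4$, or if $2K_X+(2n+5)A$ is replaced by $tK_X+mA$ with any constants $t<2$ and $m$.*

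No assumption is made on the sections of $A$, on the Kodaira dimension of $X$ or on the singularities of $W$. For instance, if $\tau A-K_X$ is nef, an embedding by $iA$ is not extendable for $i\ge 2\tau+2n+5$. If $K_X$ is ample, an $i$-canonical embedding is not extendable for $i\ge 2n+7$.

The divisibility of $H-2K_X$ can be replaced by numerical conditions.

**Theorem (1.2).** *Let $n\ge2$ and suppose that every irreducible subvariety $Y\subseteq X$ of dimension $d\ge1$ satisfies*
$$(H-2K_X)^d\cdot Y\ge(2n+5)^d\qquad\text{and}\qquad H^d\cdot Y\ge5^d.$$
*Then the cone is the only extension of $(X,H)$.*

Between $K_X$ and $2K_X$ other extensions appear, but they are ruled by curves of low degree.

**Theorem (1.3).** *Let $n,k\ge2$ be integers and suppose that $(k-1)H-kK_X-k(n+1+2k^2)A$ is nef for some ample line bundle $A$. Then every extension $W$ of $(X,H)$ has a dominant rational map to an $n$-fold whose general fiber is a rational curve $C$ with $X\cdot C<k$.*

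The model for these results is the theorem of Hartshorne [H1]: a smooth curve of genus $g$ with self-intersection greater than $4g+5$ on a smooth projective surface is a section of a ruled surface, up to birational maps which are isomorphisms near the curve.

Extendability has since been studied mostly through the theorem of Zak and L'vovsky and the corank of Gaussian maps; see the survey [Lo]. This was done for curves of large degree by Bertram, Ein and Lazarsfeld [BEL]. Ciliberto, Lopez and Miranda treated the Veronese embeddings of general K3 surfaces [CLM1], [CLM2], with applications to Fano threefolds of index greater than one. Knutsen, Lopez and Muñoz [KLM] treated surfaces carrying suitable base point free systems, and Bangere and Mukherjee [BM] obtained effective bounds for some families of Calabi–Yau threefolds by degenerating to ribbons. These results concern special classes of varieties or start from a linear system with many sections. We know of no earlier bound in dimension at least two that is valid for all $X$ and all ample $A$.

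As for the method, volume bounds from the slopes of the whole tangent sheaf, refining [RC], were given by Lyu and Zhang [LZ] and by Bie and Yu [BY]. Proposition (2.3) is a version of their estimate for a pair of nested foliations. The use of Harder–Narasimhan filtrations of graded algebras is due to H. Chen (see [BC]); it was recently applied to foliations on Fano varieties in [P].

## 2. THE RAN–CLEMENS APPROACH TO EXTENDABILITY

Let $n\ge2$ and let $W$ be an extension of $(X,H)$. Since $X$ is smooth and Cartier, $W$ is smooth along $X$. Fix a resolution $\nu:V\to W$ which is an isomorphism over the smooth locus, view $X$ in $V$, and set $D=\nu^*X$. Then $D$ is semiample and big, and
$$D_{|X}=H,\qquad K_{V|X}=K_X-H.$$

A class $\alpha\in N_1(V)_{\mathbb R}$ is *movable* if it is nonnegative on all effective divisors. For a torsion free sheaf $\mathcal E$ put $\deg\mathcal E=c_1(\mathcal E)\cdot\alpha$. The *slopes* of $\mathcal E$ are the slopes of the quotients of its Harder–Narasimhan filtration, each repeated according to the rank. They do not depend on what happens in codimension two, so we allow sheaves and maps defined only outside a closed subset of codimension at least two. We write $x_+=\max(x,0)$ and use the following facts.

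(a) The tensor product of semistable sheaves is semistable ([GKP], [CP, §2]). Hence the slopes of $\mathcal E\otimes\mathcal E'$ are the sums of a slope of $\mathcal E$ and a slope of $\mathcal E'$. If $\mathcal E$ has slopes $\mu_i$, those of $\operatorname{Sym}^j\mathcal E^*$ are the numbers $-\sum a_i\mu_i$ with $a_i\in\mathbb Z_{\ge0}$, $\sum a_i=j$.

(b) If $\mathcal E$ has slopes $\mu_i$, $\mathcal E'\subseteq\mathcal E$ and $u\in\mathbb R$, then $\deg\mathcal E'+u\operatorname{rk}\mathcal E'\le\sum(\mu_i+u)_+$. This follows by intersecting $\mathcal E'$ with the filtration of $\mathcal E$.

(c) A *foliation* is a saturated subsheaf of $T_V$ closed under the Lie bracket. By the theorem of Campana and Păun [CP, Theorem 1.1], a foliation whose slopes are all positive is algebraic, and the closure of its general leaf is rationally connected.

From now on *leaf* means the closure of a general leaf. We say that $W$ is *ruled in degree less than $k$* if $V$ has an algebraic foliation of rank one whose leaves are rational curves $C$ with $D\cdot C<k$. This is the conclusion of Theorem (1.3).

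Let $\mathcal F$ be an algebraic foliation of rank $d$, $0\le d\le n+1$, with leaf $Z$, and set
$$v(\mathcal F)=D^d\cdot Z>0.$$
Let $M$ be a resolution of the subvariety of $\operatorname{Hilb}(W)$ whose general point is $\nu(Z)$, and let $\pi:U\to M$ be the induced flat family. The natural map $\phi:U\to W$ is birational, so we get a rational map $f:V\dashrightarrow M$. For $l\gg0$ the sheaf $\mathcal B_l=\pi_*\phi^*\mathcal O_W(lX)$ is a vector bundle generated by $H^0(W,lX)$, with general fiber $H^0(\nu(Z),lX)$. By Riemann–Roch (see [KM]),
$$\operatorname{rk}\mathcal B_l=\frac{l^d}{d!}v(\mathcal F)+O(l^{d-1}),\qquad c_1(\mathcal B_l)=\frac{l^{d+1}}{(d+1)!}\,\Xi+O(l^d),$$
where $\Xi=\pi_*\big((\phi^*X)^{d+1}\big)$.

The class $\Xi$ is nef, because the $\mathcal B_l$ are globally generated. It is also big: $\phi^*X-\pi^*B$ is $\mathbb Q$-effective for some ample $\mathbb Q$-divisor $B$ on $M$, and intersecting with $(\phi^*X)^d$ shows that $\Xi-v(\mathcal F)B$ is $\mathbb Q$-effective. We set
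$$\mathcal E_l(\mathcal F)=f^*\mathcal B_l,\qquad \lambda(\mathcal F)=\frac{f^*\Xi\cdot\alpha}{v(\mathcal F)}\ \ge0.$$
The slopes of $\mathcal E_l(\mathcal F)$ are nonnegative, and their mean divided by $l$ tends to $\lambda(\mathcal F)/(d+1)$. For the zero foliation we have $\mathcal E_l(0)=\mathcal O_V(lD)$, $v(0)=1$ and $\lambda(0)=D\cdot\alpha$.

**Lemma (2.1).** *Let $\mathcal G\subsetneq\mathcal F$ be algebraic foliations and $l\gg0$. Then $\mathcal E_l(\mathcal F)$ has a finite filtration whose $j$-th quotient, $j\ge 0$, is a subsheaf of $\mathcal E_l(\mathcal G)\otimes\operatorname{Sym}^j(\mathcal F/\mathcal G)^*$.*

*Proof:* We work on the open set where $\mathcal G\subset\mathcal F\subset T_V$ are subbundles and both rational maps are defined. Let $\mathcal P^j$ be the bundle of $j$-jets along $\mathcal F$ of sections of $\mathcal E_l(\mathcal G)$. Thus $\mathcal P^{-1}=0$ and there are exact sequences
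$$0\to\mathcal E_l(\mathcal G)\otimes\operatorname{Sym}^j\mathcal F^*\to\mathcal P^j\to\mathcal P^{j-1}\to0.$$
Every $s\in H^0(W,lX)$ defines a section $\tilde s$ of $\mathcal E_l(\mathcal G)$, whose value at a general point is the restriction of $s$ to the leaf of $\mathcal G$ through that point. Taking jets gives maps $H^0(W,lX)\otimes\mathcal O\to\mathcal P^j$.

At a general point the kernel contains the sections vanishing on the leaf of $\mathcal F$ through that point, and for $j\gg0$ it consists of them. As $\mathcal P^j$ is torsion free, we get maps $\mathcal E_l(\mathcal F)\to\mathcal P^j$, injective for $j\gg0$. If $\mathcal N_j$ is the kernel of the map to $\mathcal P^{j-1}$, then
$$\mathcal N_j/\mathcal N_{j+1}\subseteq\mathcal E_l(\mathcal G)\otimes\operatorname{Sym}^j\mathcal F^*.$$
The sections $\tilde s$ are pulled back from the space of leaves of $\mathcal G$. Hence this subsheaf lies in the subbundle $\mathcal E_l(\mathcal G)\otimes\operatorname{Sym}^j(\mathcal F/\mathcal G)^*$ at a general point, and so everywhere. ∎

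For $x\in\mathbb R^r_{\ge0}$ put $|x|=\sum x_i$, and let $\Sigma_r$ be the simplex $|x|\le1$. For $r=0$ it is a point of measure one.

**Lemma (2.2).** *Let $\mathcal G$ be a foliation of rank $r\ge0$ whose slopes are all positive, let $\lambda=\lambda(\mathcal G)$, and let $\beta_{l,i}$ be the slopes of $\mathcal E_l(\mathcal G)$. Then $0\le\beta_{l,i}\le lD\cdot\alpha$, and for every convex $C^1$ function $\varphi$ on $\mathbb R$,*
$$\lim_{l\to\infty}\ l^{-r}\sum_i\varphi(\beta_{l,i}/l)\ \le\ v(\mathcal G)\int_{\Sigma_r}\varphi\big(\lambda(1-|x|)\big)\,dx.$$

*Proof:* We may assume $r\ge1$. The upper bound on $\beta_{l,i}$ follows from (a) and Lemma (2.1) applied to $0\subset\mathcal G$.

The generic fibers of the $\mathcal E_l(\mathcal G)$ form, in large degrees, the section ring of an ample line bundle on the generic leaf in $W$. The Harder–Narasimhan filtrations, indexed by slopes, give a linearly bounded filtration of this ring, which is multiplicative by (a). By the theorem of Boucksom and Chen [BC, Theorem 1.11], the distribution of the numbers $\beta_{l,i}/l$ converges weakly to that of a concave function $g$ on an $r$-dimensional convex body with normalized Lebesgue measure. Here $g\ge0$ and its mean is $\lambda/(r+1)$. If $\lambda=0$ we are done.

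Otherwise we use a classical comparison. For $t\ge0$ let $w(t)$ be the measure of $\{g\ge t\}$. The corresponding function for $\lambda(1-|x|)$ on $\Sigma_r$ is $w_0(t)=(1-t/\lambda)_+^r$, and both have integral $\lambda/(r+1)$. By the Brunn–Minkowski inequality $w^{1/r}$ is concave where it is positive, and $w(0)=1$. Hence there is $t_0$ such that $w\ge w_0$ for $t<t_0$ and $w\le w_0$ for $t>t_0$. The mean of $\varphi(g)$ minus the mean of $\varphi(\lambda(1-|x|))$ is therefore
$$\int_0^\infty\big(\varphi'(t)-\varphi'(t_0)\big)\big(w(t)-w_0(t)\big)\,dt\le0.\qquad∎$$

Set $c_d=(1+1/d)^d$.

**Proposition (2.3).** *Let $\mathcal G\subsetneq\mathcal F$ be foliations of ranks $r<d$, where $\mathcal G=0$ is allowed. Suppose that the slopes of $\mathcal G$ and the slopes $\mu_{r+1},\dots,\mu_d$ of $\mathcal F/\mathcal G$ are positive. Then $\lambda(\mathcal G)>0$, and the number $\theta>0$ defined by*
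$$\theta^d=\frac{v(\mathcal F)\,\mu_{r+1}\cdots\mu_d}{v(\mathcal G)\,\lambda(\mathcal G)^{d-r}}$$
*satisfies $\lambda(\mathcal F)\le(d+1-d\theta)\lambda(\mathcal G)$. In particular*
$$v(\mathcal F)\,\mu_{r+1}\cdots\mu_d\le c_d\,v(\mathcal G)\,\lambda(\mathcal G)^{d-r}.\tag{2.4}$$

*Proof:* Both foliations are algebraic by (c). Put $h=d-r$, $Q=\mu_{r+1}\cdots\mu_d$, $\lambda=\lambda(\mathcal G)$, and fix $u\in\mathbb R$. By Lemma (2.1), (a) and (b),
$$\deg\mathcal E_l(\mathcal F)+lu\operatorname{rk}\mathcal E_l(\mathcal F)\le\sum_i\ \sum_{a\in\mathbb Z_{\ge0}^h}\Big(\beta_{l,i}+lu-\sum_ja_j\mu_{r+j}\Big)_+.$$
Comparing with an integral, the inner sum is
$$\frac{(\beta_{l,i}+lu)_+^{h+1}}{(h+1)!\,Q}+O(l^h),$$
uniformly in $i$. Divide by $l^{d+1}$ and apply Lemma (2.2). We get
$$\frac{v(\mathcal F)}{(d+1)!}\big(\lambda(\mathcal F)+(d+1)u\big)\le\frac{v(\mathcal G)}{(h+1)!\,Q}\int_{\Sigma_r}(\lambda+u-\lambda|x|)_+^{h+1}dx.$$
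If $\lambda=0$ this fails for small $u>0$, since the right side is $O(u^2)$. So $\lambda>0$, and extending the integral to $\mathbb R^r_{\ge0}$ gives
$$v(\mathcal F)\big(\lambda(\mathcal F)+(d+1)u\big)\le\frac{v(\mathcal G)(\lambda+u)_+^{d+1}}{Q\,\lambda^r}.$$
For $u=(\theta-1)\lambda$ the right side is $v(\mathcal F)\theta\lambda$, whence $\lambda(\mathcal F)\le(d+1-d\theta)\lambda$. As $\lambda(\mathcal F)\ge0$ we have $\theta\le1+1/d$, which is (2.4). ∎

On complete intersection classes the constant $c_d$ can be removed. If $\mathcal F$ is an algebraic foliation of rank $d\ge2$ with leaf $Z$, put
$$\gamma(\mathcal F)=D^{d-1}\cdot Z\,/\,v(\mathcal F).$$
This class is movable and $D\cdot\gamma(\mathcal F)=1$.

**Lemma (2.5).** *Let $\mathcal F$ be as above and compute degrees with $\alpha=\gamma(\mathcal F)$.*

*(i) If $\mathcal G\subsetneq\mathcal F$ is a foliation of rank $r\ge1$ with positive slopes $\mu_1,\dots,\mu_r$, then $v(\mathcal G)\mu_1\cdots\mu_r\le1$.*

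*(ii) If $W$ is not ruled in degree less than $k$, every rank one subsheaf of $\mathcal F$ has degree at most $1/k$.*

*Proof:* By Proposition (2.3) applied to $0\subset\mathcal G$, for (i) it is enough to show that $\lambda(\mathcal G)\ge1$.

Let $M,\pi,\phi,f,\Xi$ be associated to $\mathcal G$, and let $T\subseteq M$ be the closure of $f(Z)$. It has dimension $h=d-r\ge1$ and passes through a general point of $M$, so $\Xi^h\cdot T>0$. The variety $\pi^{-1}(T)$ is birational to $Z$. Put
$$s_i=(\pi^*\Xi)^i\cdot(\phi^*X)^{d-i}\cdot\pi^{-1}(T),\qquad0\le i\le h.$$
Then $s_0=v(\mathcal F)$, and the projection formula gives $s_{h-1}=\Xi^h\cdot T$ and $s_h=v(\mathcal G)\,\Xi^h\cdot T$. By the Khovanskii–Teissier inequalities [La, §1.6] the $s_i$ are positive and log-concave. Therefore
$$s_1/s_0\ge s_h/s_{h-1}=v(\mathcal G).$$
On a common resolution of $V$ and $U$, the pull-back of $f^*\Xi$ from $V$ minus the pull-back of $\Xi$ from $M$ is an effective exceptional divisor, by the negativity lemma. It does not contain the strict transform of $Z$. Hence
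$$f^*\Xi\cdot D^{d-1}\cdot Z\ge s_1\ge v(\mathcal G)v(\mathcal F),$$
that is, $\lambda(\mathcal G)\ge1$.

In (ii) we may assume that the subsheaf is saturated and of positive degree. By (c) it is then a foliation $\mathcal G$ with rational leaves, so $v(\mathcal G)\ge k$ and (i) applies. ∎

Cones will be recognized as follows.

**Lemma (2.6).** *If $W$ is ruled in degree less than $2$ and $X$ contains no curve of $H$-degree one, then $W$ is the cone.*

*Proof:* Here let $M$ be the normalization of the closure of the family of leaves in the Chow variety of $W$. The corresponding cycles have degree one on the ample divisor $X$, so they are all irreducible reduced rational curves. The normalized universal family $\pi:U\to M$ is then a $\mathbb P^1$-bundle [Ko, II.2.8 and II.2.12], and $\phi:U\to W$ is birational. The divisor $X'=\phi^*X$ has degree one on the fibers and contains none of them, so it is a section.

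Suppose that $\phi$ contracts a curve $B\subset X'$. On the surface $S=\pi^{-1}(\pi(B))$ we have $(\phi^*X)^2\cdot S=\phi^*X\cdot B=0$. So $\phi(S)$ is a curve and all the cycles parametrized by $\pi(B)$ coincide, which is absurd. By Zariski's main theorem $\phi$ is therefore an isomorphism over a neighborhood of $X$.

Thus $M\cong X$ and $U=\mathbb P(\pi_*\mathcal O_U(X'))$. The sequence
$$0\to\mathcal O_X\to\pi_*\mathcal O_U(X')\to H\to0$$
splits, as $H^1(X,-H)=0$ by Kodaira vanishing. Hence $W=\operatorname{Proj}\bigoplus_jH^0(U,jX')$ is the cone. ∎

Let $\mu_1\ge\dots\ge\mu_p>0$. We call an index $d\le p$ a *break* if $d=p$ or $\mu_d>\mu_{d+1}$. We will use the following form of Weyl's inequality.

**Lemma (2.7).** *If $y_1,\dots,y_p$ are positive and $\mu_1\cdots\mu_d\le y_1\cdots y_d$ for every break $d$, then $\sum\mu_i\le\sum y_i$.*

*Proof:* Setting $\mu_{p+1}=0$, we have
$$\sum_i(y_i-\mu_i)\ge\sum_i\mu_i\log\frac{y_i}{\mu_i}=\sum_d(\mu_d-\mu_{d+1})\log\frac{y_1\cdots y_d}{\mu_1\cdots\mu_d}\ge0.\qquad∎$$

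From now on $\mu_1\ge\dots\ge\mu_{n+1}$ are the slopes of $T_V$, $p$ is the number of positive ones, and breaks refer to $\mu_1,\dots,\mu_p$. For a break $d$ let $\mathcal F_d$ be the term of rank $d$ of the Harder–Narasimhan filtration. The bracket $\bigwedge^2\mathcal F_d\to T_V/\mathcal F_d$ vanishes by (a), so $\mathcal F_d$ is a foliation, algebraic by (c). We write $v_d=v(\mathcal F_d)$.

We also put $\rho_d=c_d/c_{d-1}$. The $c_d$ increase to $e$, and the $\rho_d$ decrease because $x\log(1+1/x)$ is concave. From $c_2=9/4$, $c_3=64/27$, $c_4=625/256$ we get $\rho_3<1.06$, $\rho_4<1.03$ and
$$\sum_{d\ge4}(\rho_d-1)\le(\rho_4-1)+\frac{e-c_4}{c_4}<0.030+0.114=0.144.\tag{2.8}$$

We can now prove the theorems, using the class that will be constructed in Proposition (3.1).

*Proof of Theorems (1.1) and (1.2):* The optimality assertion is Proposition (4.1). Put $L=H-2K_X$ and $m=2n+5$.

By [F2], $K_X+nA$ is nef unless $(X,A)=(\mathbb P^n,\mathcal O(1))$. So under the hypothesis of Theorem (1.1), either $H-5A$ is nef and the hypotheses of Theorem (1.2) hold, or $X=\mathbb P^n$ and $H=\mathcal O(j)$ with $j\ge3$. In all cases $X$ contains no curve of $H$-degree one, and conditions (A) and (B) of Proposition (3.1) hold with $k=2$.

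Suppose that $W$ is not the cone. By Lemma (2.6) it is not ruled in degree less than $2$. Let $\alpha$ be the class given by Proposition (3.1) and let $\sigma=D\cdot\alpha$. Then
$$\mu_1+\dots+\mu_p\ge-K_V\cdot\alpha=\frac\sigma2+n+\frac52,\tag{2.9}$$
and $\mu_1\le\sigma/2$ if $1$ is a break. In particular $p\ge2$. For every break $d\ge2$ we have $v_d\ge\sigma^{d-1}$, so (2.4) applied to $0\subset\mathcal F_d$ gives
$$\mu_1\cdots\mu_d\le c_d\,\sigma^d/v_d\le c_d\,\sigma.\tag{2.10}$$

*Claim* (2.11). *We have $p=2$.*

*Proof of Claim (2.11):* Suppose $p\ge3$. We will show that
$$\mu_1+\dots+\mu_p<\frac\sigma2+\frac92+(p-3),\tag{2.12}$$
which contradicts (2.9) since $p\le n+1$. Let $\kappa=\sqrt{2c_3}$, so that $2.177<\kappa<2.1775$.

Assume first that $2$ is not a break, or that $\mu_1\mu_2\le\kappa\sigma/2$. By (2.10), Lemma (2.7) applies to
$$y=(\sigma/2,\ \kappa,\ \kappa,\ \rho_4,\dots,\rho_p).$$
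Since $2\kappa+0.144<4.499$, inequality (2.12) follows from (2.8).

Assume now that $2$ is a break and $\mu_1\mu_2>\kappa\sigma/2$. Put
$$q=v_2/\sigma,\qquad\theta=\sqrt{q\mu_1\mu_2/\sigma},\qquad\eta=3-2\theta.$$
We have $q\ge1$ and $\theta^2>q\kappa/2$. Hence $q<\theta^2$, $\theta>1.04$ and $\eta<0.92$. Proposition (2.3), applied to $\mathcal F_2\subset\mathcal F_p$ and to $0\subset\mathcal F_2$, gives
$$0<\lambda(\mathcal F_2)\le\eta\sigma.$$
In particular $\theta<3/2$. For every break $d\ge3$, inequality (2.4) applied to $\mathcal F_2\subset\mathcal F_d$ gives
$$\mu_3\cdots\mu_d\le c_d\,v_2\,(\eta\sigma)^{d-2}/v_d\le c_d\,q\,\eta^{d-2}.$$
Therefore Lemma (2.7) applies to
$$y=(\sigma/2,\ 2\theta^2/q,\ c_3q\eta,\ \rho_4\eta,\dots,\rho_p\eta).$$
The entries after the third are less than $1$. So (2.12) will follow if
$$\frac{2\theta^2}q+c_3\,q\,(3-2\theta)<\frac92\qquad\text{for }1\le q\le\theta^2,\ \ 1\le\theta<\frac32.$$
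The left side is convex in $q$, so it is enough to check the two extremes. For $q=\theta^2$ it equals $2+c_3\theta^2(3-2\theta)\le2+c_3<9/2$. For $q=1$ it is a convex function of $\theta$, with value $2+c_3<9/2$ at $\theta=1$ and value $9/2$ at $\theta=3/2$. ∎ (for Claim (2.11))

Now apply Lemma (2.7) with $y=(\sigma/2,\ 9\sigma/(2v_2))$. By (2.9) we get
$$2n+5\le9\sigma/v_2\le9.$$
This is a contradiction unless $n=2$ and $v_2=\sigma$.

In this remaining case let $Z$ be a leaf of $\mathcal F_2$ and $\Gamma=Z_{|X}$, a nonzero effective divisor on the surface $X$. Then $H\cdot\Gamma=\sigma$. Proposition (3.1)(iii) gives $L\cdot\Gamma\le9$, so $L\cdot\Gamma=9$ by (A). Also $\Gamma^2=Z^2\cdot D\ge0$, because $Z$ moves.

We now change the movable class to $\gamma=\gamma(T_V)=D^2/H^2$. Let $\beta_1\ge\beta_2$ be the slopes of the same sheaf $\mathcal F_2$ with respect to $\gamma$. By Lemma (2.5) we have $\beta_1\le1/2$ if $\beta_1>\beta_2$, and $\sigma\beta_1\beta_2\le1$ if $\beta_2>0$. It follows that
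$$\beta_1+\beta_2\le\frac12+\frac2\sigma.$$
Indeed this is clear if $\beta_2\le0$, and otherwise it follows from Lemma (2.7).

The leaves of $\mathcal F_2$ are the fibers of a rational map $f$ to a smooth curve $M$. So $T_V/\mathcal F_2$ is a subsheaf of $f^*T_M$, whose class is $(2-2g(M))Z$, and its degree is at most $2Z\cdot\gamma=2\sigma/H^2$. Therefore
$$L\cdot H=(-2K_V-D)\cdot D^2\le\frac{4H^2}\sigma+4\sigma.$$
Finally $(L-\frac9\sigma H)\cdot\Gamma=0$, so $(L-\frac9\sigma H)^2\le0$ by the Hodge index theorem. Hence
$$L^2\le\frac{18}\sigma L\cdot H-\frac{81}{\sigma^2}H^2\le72-\frac{9H^2}{\sigma^2}<72,$$
whereas $L^2\ge81$ by (A). This contradiction shows that $W$ is the cone. ∎

*Proof of Theorem (1.3):* Put $m=k(n+1+2k^2)$. Since $K_X+(n+1)A$ is nef [F2], so is $(k-1)H-2k^3A$, and hence so is $H-2k^2A$. Thus conditions (A) and (B) of Proposition (3.1) hold.

If $W$ is not ruled in degree less than $k$, take the class given by that proposition. Inequality (2.10) holds as before, so Lemma (2.7) applies to the first $p$ terms of $(\sigma/k,\ 9k/4,\ \rho_3,\ \rho_4,\dots)$. Using (2.8) we get
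$$\frac{\sigma+m}k\le\mu_1+\dots+\mu_p<\frac\sigma k+\frac{9k}4+n,$$
contrary to the choice of $m$. ∎

**(2.13)** *Remark.* Let $(X,H)$ be as in Theorem (1.1) or (1.2), and let $X$ be a divisor with normal bundle $H$, not necessarily ample, on a smooth projective variety. By [H2, III.4.2] it becomes ample after a birational contraction which is an isomorphism near $X$. Hence a Zariski neighborhood of $X$ is isomorphic to a neighborhood of the zero section of $H$.

**(2.14)** *Remark.* The proof uses an actual extension, and gives no information on first order ones. In particular we do not prove that $h^0(N_{X/\mathbb P^N}(-1))=N+1$ under the hypothesis of Theorem (1.1), which is the condition usually checked through Gaussian maps.

## 3. CONSTRUCTION OF AN EXTREMAL MOVABLE CLASS

In this section we construct the class used above. On it the rank one subsheaves of $T_V$ must have small degree, and the positive foliations of higher rank must have leaves of large degree. We impose the first property as a constraint and obtain the second by maximizing the anticanonical degree.

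**Proposition (3.1).** *Let $k\ge2$ be an integer, $m>0$ and $L=(k-1)H-kK_X$. Suppose that $W$ is not ruled in degree less than $k$ and that*

*(A) $L^d\cdot Y\ge m^d$ for every irreducible $Y\subseteq X$ of dimension $d\ge1$;*

*(B) either $H^d\cdot Y\ge3k^{d+1}$ for every irreducible $Y\subseteq X$ of dimension $d\ge2$, or $L$ is numerically proportional to $H$.*

*Then there is a movable class $\alpha$ on $V$, with $\sigma=D\cdot\alpha>0$, such that*

*(i) $-K_V\cdot\alpha=(\sigma+m)/k$;*

*(ii) if $1$ is a break, then $\mu_1\le\sigma/k$;*

*(iii) if $d\ge2$ is a break and $Z$ is a leaf of $\mathcal F_d$, then*
$$L\cdot H^{d-2}\cdot Z_{|X}\le\frac m\sigma\,v_d\qquad\text{and}\qquad v_d\ge\sigma^{d-1}.$$

*Proof:* By (A) and Nakai's criterion $L$ is ample. Put $\Lambda=-kK_V-D$, so that $\Lambda_{|X}=L$. If $Z$ is a leaf of an algebraic foliation $\mathcal F$ of rank $d\ge2$, then $Z_{|X}$ is a nonzero effective cycle of dimension $d-1$, and
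$$v(\mathcal F)=H^{d-1}\cdot Z_{|X},\qquad\Lambda\cdot\gamma(\mathcal F)=\frac{L\cdot H^{d-2}\cdot Z_{|X}}{H^{d-1}\cdot Z_{|X}}>0.\tag{3.2}$$

Let $\mathcal K$ be the set of movable classes $\alpha$ such that $D\cdot\alpha=1$ and $c_1(\mathcal L)\cdot\alpha\le1/k$ for every rank one subsheaf $\mathcal L\subset T_V$. This set is closed and convex, and it is bounded because $D$ is big. By Lemma (2.5)(ii) it contains $\gamma(T_V)$.

If $L$ is proportional to $H$, let $\alpha_0=\gamma(T_V)$. Otherwise let $\alpha_0$ be a point of $\mathcal K$ where $\Lambda\cdot\alpha$ is maximal. In both cases $\delta=\Lambda\cdot\alpha_0>0$. For the moment we compute slopes with $\alpha_0$.

*Claim* (3.3). *For every break $d\ge2$ we have $\Lambda\cdot\gamma(\mathcal F_d)\le\delta$.*

*Proof of Claim (3.3):* If $L$ is proportional to $H$, equality holds by (3.2). So assume that $\alpha_0$ is a maximum point and that the first alternative of (B) holds.

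We first show that $\mu_3<1/k$. Let $j$ be the number of slopes which are at least $1/k$, and suppose $j\ge3$. Then $j$ is a break, and (2.4) gives $v_j\le c_jk^j<3k^j$. But $v_j\ge3k^j$ by (3.2) and (B), a contradiction.

Now put $\gamma=\gamma(\mathcal F_d)$ and $\alpha_t=(1-t)\alpha_0+t\gamma$. We show that $\alpha_t\in\mathcal K$ for small $t>0$. Let $\mathcal L\subset T_V$ have rank one.

If $\mathcal L\subset\mathcal F_d$, then $c_1(\mathcal L)\cdot\gamma\le1/k$ by Lemma (2.5)(ii). So $c_1(\mathcal L)\cdot\alpha_t\le1/k$ for all $t\in[0,1]$.

Otherwise $\mathcal L$ injects into $T_V/\mathcal F_d$, and so $c_1(\mathcal L)\cdot\alpha_0\le\mu_{d+1}\le\mu_3$. If $\mu'$ is the largest slope of $T_V$ with respect to $\gamma$, we get
$$c_1(\mathcal L)\cdot\alpha_t\le(1-t)\mu_3+t\mu'.$$
The right side does not depend on $\mathcal L$ and is less than $1/k$ for small $t$.

Hence $\alpha_t\in\mathcal K$ for small $t>0$. By maximality $\Lambda\cdot\alpha_t\le\delta$, that is, $\Lambda\cdot\gamma\le\delta$. ∎ (for Claim (3.3))

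Set $\sigma=m/\delta$ and $\alpha=\sigma\alpha_0$. This changes neither the breaks nor the sheaves $\mathcal F_d$. We have $D\cdot\alpha=\sigma$ and $\Lambda\cdot\alpha=m$, which gives (i). Assertion (ii) holds because $\alpha_0\in\mathcal K$. The first inequality of (iii) follows from Claim (3.3) and (3.2).

By that inequality, some irreducible component $Y$ of $Z_{|X}$ satisfies $L\cdot H^{d-2}\cdot Y\le\delta\,H^{d-1}\cdot Y$. On the other hand, by the Khovanskii–Teissier inequalities and (A),
$$L\cdot H^{d-2}\cdot Y\ge(L^{d-1}\cdot Y)^{\frac1{d-1}}(H^{d-1}\cdot Y)^{\frac{d-2}{d-1}}\ge m\,(H^{d-1}\cdot Y)^{\frac{d-2}{d-1}}.$$
Therefore $v_d\ge H^{d-1}\cdot Y\ge(m/\delta)^{d-1}=\sigma^{d-1}$. ∎

## 4. CONSTRUCTION OF EXTENSIONS ON THE BORDERLINE

It remains to prove the last assertion of Theorem (1.1).

**Proposition (4.1).** *For every $n\ge2$ and every odd $b\ge3$ there is a smooth extendable $n$-fold $X$, with hyperplane bundle $H$, and an ample line bundle $A$ on $X$ such that*
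$$K_X=(b-n-2)A,\qquad H=2bA=2K_X+(2n+4)A.$$
*In particular, given $t<2$ and $m$, the class $H-tK_X-mA$ is ample for $b\gg0$.*

*Proof:* Let $W=\mathbb P(1,\dots,1,2,b)$, with coordinates $x_1,\dots,x_n,y,z$, and let $X$ be the hypersurface
$$x_1^{2b}+\dots+x_n^{2b}+y^b+z^2=0.$$
The singular points of $W$ are the last two coordinate points. Since $X$ is quasi-smooth and avoids them, it is smooth and $A=\mathcal O_X(1)$ is an ample line bundle. Adjunction gives $K_X=(b-n-2)A$.

A monomial of degree $2bj$ with $j\ge2$ has a factor of degree $2b$. Indeed, if it is divisible neither by $z^2$ nor by $y^b$, its part in the $x_i$ and $y$ has degree at least $3b$, and one can complete the power of $y$ by some of the $x_i$. So $\mathcal O_W(2b)$ is very ample and embeds $W$ with $X$ as a hyperplane section.

Finally, $W$ has exactly two singular points, while a cone over a smooth variety has at most one. Hence $W$ is not a cone. ∎

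**(4.2)** *Remark.* For $n$ even and $b=n+3$ we get $K_X=A$ and $H=(2n+6)K_X$. So the bound $2n+7$ for pluricanonical embeddings is optimal in even dimension.

**(4.3)** *Remark.* The ratio $k/(k-1)$ in Theorem (1.3) cannot be lowered either. Let $W$ be the cone over an abelian $n$-fold embedded by a high multiple $B$ of an ample line bundle, and let $X$ be its section by a general hypersurface of degree $k$. Then $H$ and $K_X$ are the pull-backs of $kB$ and $(k-1)B$. The only rational curves on $W$ are the rulings, which have degree $k$ on $X$.
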